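\documentclass[conference,final]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\LB}{\left(}
\newcommand{\RB}{\right)}
\newcommand{\htp}{^{\sf H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\trace}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\zerov}{\mathbf{0}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Gm}{\mathbf{G}}
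\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Jm}{\mathbf{J}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Tm}{\mathbf{T}}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\Wm}{\mathbf{W}}
\newcommand{\Zm}{\mathbf{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\deltav}{\boldsymbol{\delta}}
\newcommand{\Phim}{\boldsymbol{\Phi}}
\newcommand{\Thetam}{\boldsymbol{\Theta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{\indent \bf A}

\begin{document}
\title{Massive MIMO: How much random matrix theory do we need?}
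\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the uplink of a multicell MIMO system with pilot contamination, in which every channel has its own correlation matrix. Hoydis, ten Brink and Debbah gave a deterministic equivalent of the signal-to-interference-plus-noise ratio (SINR) of the minimum-mean-square-error (MMSE) detector in this setting. We give a short proof of their theorem whose only input from random matrix theory is the standard moment bound for a quadratic form. The users are exchanged one at a time against deterministic matrices, and the errors are added up by the triangle inequality. Carried out with a formal variable $\eps$ satisfying $\eps^2=0$, this single induction gives both resolvent limits on which the theorem rests. It needs no stability estimate for the nonlinear fixed-point equations, no martingale and no complex analysis. We also obtain a rate of convergence, and show that the boundedness of the deterministic SINR, which the original paper takes for granted, cannot simply be dropped.
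\end{abstract}

\section{Introduction}
A base station (BS) with many antennas can separate its user terminals (UTs) by linear processing, but it must learn their channels from pilots which are reused in other cells \cite{marzetta10}. Hoydis, ten Brink and Debbah \cite{hoydis11} quantified the resulting performance when the number of antennas $N$ and the number of UTs per cell $K$ are both large. Their main result \cite[Theorem~2]{hoydis11} is a deterministic equivalent of the SINR of the MMSE detector for arbitrary, possibly singular and non-commuting, correlation matrices. The proofs are left there to a companion manuscript; see also the journal version \cite{hoydis13}.

The result rests on two limits, one for traces of a resolvent and one for traces of a product of two resolvents. The first is due to Wagner \emph{et al.} \cite{wagner12} and is proved with Stieltjes transforms: the random traces nearly solve a system of $K$ nonlinear equations, and one must then show that they are close to its exact solution. The second limit is a derivative of the first. The closest recent work is that of Louart \cite{louart26}, who obtains both limits for real data under much weaker assumptions. He replaces classes of columns successively, establishes the stability of the fixed-point equations for complex matrix parameters, and passes to two resolvents by Cauchy's formula. A short proof for isotropic columns is given in \cite{yaskov15}, and two-resolvent bounds for a common covariance matrix in \cite{stark26}.

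Does the SINR formula require this machinery? We show that it does not. The rank-one contribution of each UT is exchanged against the deterministic matrix which represents it in the final formula, with the coefficients of these matrices held fixed throughout. One exchange adds at most $C/N$ times the error accumulated so far, plus $CN^{-3/2}$. After $K=O(N)$ exchanges, the error is therefore $O(N^{-1/2})$. Since the argument uses only sums, products and inverses, it also works over the dual numbers, where a single inverse contains both the resolvent and the product of two resolvents.

The contributions of this paper are the following. We prove the theorems of \cite{hoydis11} for the MMSE detector and the matched filter (MF), with a rate of convergence. The induction just described (Theorem~\ref{th:res} in the Appendix) also proves the two limits in the appendix of \cite{hoydis11}, under the same eighth-moment condition. Two points of the original statement need care: a misprinted index (Remark~\ref{rem:J}) and an implicit boundedness assumption (Remark~\ref{rem:bounded}). Several ingredients are borrowed. Exchanging summands one by one is Lindeberg's method \cite{lindeberg22}. Adding rank-one terms successively goes back to Mar\v{c}enko and Pastur \cite{mp67}, and Cheng and Montanari \cite{cheng24} built a martingale interpolation on this idea for a common covariance matrix. Computing modulo $\eps^2$ is forward-mode differentiation \cite{griewank08}, and our uniqueness argument is that of Yates \cite{yates95}. What we add is a combination of these ideas in which a one-line recursion replaces the stability analysis, the concentration step and the differentiation of limits.

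\section{System model}
We use the model of \cite{hoydis11}. There are $L>1$ cells, each with an $N$-antenna BS and $K$ single-antenna UTs. BS~$j$ receives
\begin{align}
\yv_j=\sqrt{\rho}\sum_{l=1}^L\Hm_{jl}\sv_l+\nv_j
\end{align}
where $\sv_l\sim\CN(\zerov,\Id_K)$ contains the symbols sent in cell $l$, $\nv_j\sim\CN(\zerov,\Id_N)$ is noise and $\rho>0$. The $k$th column of $\Hm_{jl}$ is $\hv_{jlk}=\tilde\Rm_{jlk}\wv_{jlk}$, with independent $\wv_{jlk}\sim\CN(\zerov,\Id_N)$ and deterministic correlation matrices $\Rm_{jlk}=\tilde\Rm_{jlk}\tilde\Rm_{jlk}\htp$ of any rank.

\subsection{Channel estimation}
The $k$th UTs of all cells share a pilot, so that BS $j$ observes $\yv^\tau_{jk}=\sum_l\hv_{jlk}+\nv_{jk}/\sqrt{\rho_\tau}$, with independent noise $\nv_{jk}\sim\CN(\zerov,\Id_N)$ and training SNR $\rho_\tau>0$. Define
\begin{align}
\Qm_{jk}&=\Big(\frac1{\rho_\tau}\Id_N+\sum_l\Rm_{jlk}\Big)^{-1}\\
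\Phim_{jlk}&=\Rm_{jjk}\Qm_{jk}\Rm_{jlk}.
\end{align}
The MMSE estimate of $\hv_{jjk}$ is $\hat\hv_{jjk}=\Rm_{jjk}\Qm_{jk}\yv^\tau_{jk}$. It satisfies
\begin{align}\label{eq:cov}
\EE\big[\hat\hv_{jjk}\hat\hv_{jjk}\htp\big]=\Phim_{jjk},\qquad
\EE\big[\hat\hv_{jjk}\hv_{jlk}\htp\big]=\Phim_{jlk}
\end{align}
and the error $\tilde\hv_{jjk}=\hv_{jjk}-\hat\hv_{jjk}$ has covariance $\Rm_{jjk}-\Phim_{jjk}\succeq\zerov$. We collect the estimates in $\hat\Hm_{jj}\in\CC^{N\times K}$.

\subsection{Achievable rates with linear detection}
The two detectors for UT $m$ in cell $j$ are
\begin{align}
\rv^\text{MF}_{jm}&=\hat\hv_{jjm}\\
\rv^\text{MMSE}_{jm}&=\LB\hat\Hm_{jj}\hat\Hm_{jj}\htp+\Zm_j+N\lambda\Id_N\RB^{-1}\hat\hv_{jjm}
\end{align}
where $\lambda>0$ and $\Zm_j=\sum_{l,k}\Rm_{jlk}-\sum_k\Phim_{jjk}$. A filter $\rv$ achieves the rate $R_{jm}=\EE[\log_2(1+\gamma_{jm})]$, where
\begin{align}\label{eq:sinr}
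\gamma_{jm}&=\frac{|\rv\htp\hat\hv_{jjm}|^2}{\EE\big[\rv\htp\Am_{jm}\rv\,\big|\,\hat\Hm_{jj}\big]}\\\nonumber
\Am_{jm}&=\frac1\rho\Id_N+\tilde\hv_{jjm}\tilde\hv_{jjm}\htp+\sum_{(l,k)\ne(j,m)}\hv_{jlk}\hv_{jlk}\htp.
\end{align}

\section{Asymptotic analysis}\label{sec:asym}
This section states the results, which are proved in Section~\ref{sec:proof}. We let $N\to\infty$ with $K\le\kappa N$, for fixed $\kappa$, $L$, $\lambda$ and $\rho_\tau$. The SNR $\rho$ is fixed, or decreases in such a way that $\rho N$ stays bounded away from zero. The assumptions are those of \cite{hoydis11}. As in the appendix of that paper, the norm bound is uniform in $k$.

\vspace{5pt}
\begin{assumption}
There is $r\ge1$ such that $\|\Rm_{jlk}\|\le r$ for all $N,j,l,k$, where $\|\cdot\|$ is the spectral norm.
\end{assumption}
\vspace{5pt}
\begin{assumption}
$\liminf_N\frac1N\trace\Rm_{jlk}>0$ for all $j,l,k$.
\end{assumption}
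\vspace{5pt}

We compare $\gamma_{jm}$ with a deterministic quantity $\bar\gamma_{jm}$ in two ways:
\begin{align}\label{eq:inv}
\frac1{\gamma_{jm}}-\frac1{\bar\gamma_{jm}}&=O\big(N^{-\frac12+\eta}\big)\quad\text{a.s., for all }\eta>0\\
\label{eq:add}
\gamma_{jm}-\bar\gamma_{jm}&\xrightarrow[]{\text{a.s.}}0.
\end{align}
The second is the convergence asserted in \cite{hoydis11}, where $\bar\gamma_{jm}$ is also stated to be bounded. We begin with the simpler detector.

\vspace{5pt}
\begin{theorem}[Matched filter]\label{th:mf}
Let $\bar\gamma_{jm}=\bar s^2/\bar V$, where $\bar s=\frac1N\trace\Phim_{jjm}$ and
\begin{align*}
\bar V=\frac{\bar s}{\rho N}+\frac1{N^2}\sum_{l,k}\trace\Rm_{jlk}\Phim_{jjm}+\sum_{l\ne j}\Big|\frac1N\trace\Phim_{jlm}\Big|^2.
\end{align*}
Then the MF satisfies \eqref{eq:inv}. If $\bar\gamma_{jm}$ is bounded, or merely $O(N^a)$ for some $a<1/4$, it satisfies \eqref{eq:add}.
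\end{theorem}
\vspace{5pt}

The main theorem involves the fixed-point equations \eqref{eq:fp1} and \eqref{eq:fp2} of the Appendix, taken with $\Sm=\Zm_j/N$ and $\Phim_k=\Phim_{jjk}$. Let $\Tm_j$, $\delta_{jk}$ solve \eqref{eq:fp1}. Let $\Tm'_{jm}$, $\delta'_{jkm}$ solve \eqref{eq:fp2} for $\Thetam=\Phim_{jjm}$, and let $\bar\Tm'_j$ solve it for $\Thetam=\Id_N$.

\vspace{5pt}
\begin{theorem}[MMSE detector]\label{th:mmse}
Let $\bar\gamma_{jm}=\bar s^2/\bar V$, where $\bar s=\delta_{jm}$ and
\begin{align*}
\bar V&=\frac1{\rho N^2}\trace\Phim_{jjm}\bar\Tm'_j+\frac1N\sum_{l,k}\mu_{jlkm}+\sum_{l\ne j}|\vartheta_{jlm}|^2\\
\vartheta_{jlk}&=\frac1N\trace\Phim_{jlk}\Tm_j,\qquad
\vartheta'_{jlkm}=\frac1N\trace\Phim_{jlk}\Tm'_{jm}\\
\mu_{jlkm}&=\frac1N\trace\Rm_{jlk}\Tm'_{jm}\\
&\quad-\frac{2\Re\big(\vartheta^*_{jlk}\vartheta'_{jlkm}\big)(1+\delta_{jk})-|\vartheta_{jlk}|^2\delta'_{jkm}}{(1+\delta_{jk})^2}.
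\end{align*}
Then the MMSE detector satisfies \eqref{eq:inv}. If $\bar\gamma_{jm}$ is bounded, or merely $O(N^a)$ for some $a<1/4$, it satisfies \eqref{eq:add}.
\end{theorem}
\vspace{5pt}

\begin{cor}[Ergodic rates]\label{cor:rate}
For either detector, $R_{jm}-\log_2(1+\bar\gamma_{jm})\to0$ whenever $\bar\gamma_{jm}=O(N^a)$ with $a<1/4$.
\end{cor}
\vspace{5pt}

\begin{remark}\label{rem:bounded}
The boundedness of $\bar\gamma_{jm}$ does not follow from A1 and A2, and \eqref{eq:add} is false under these two assumptions alone. Fix $\rho$, let $\Pm$ be an orthogonal projection of rank $\lfloor N/2\rfloor$, and set $\Rm_{jjm}=\Pm$ and $\Rm_{jlk}=\Id_N-\Pm$ for $(l,k)\ne(j,m)$. Then $\Phim_{jjm}=\phi\Pm$ with $\phi=\rho_\tau/(1+\rho_\tau)$. Both filters are multiples of $\hat\hv_{jjm}$ and orthogonal to all interferers, so that
\begin{align*}
\gamma_{jm}=\frac{\|\hat\hv_{jjm}\|^2}{1/\rho+1-\phi}.
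\end{align*}
The numerator is a sum of $\lfloor N/2\rfloor$ i.i.d.\ exponential variables. By the central limit theorem, no deterministic sequence satisfies \eqref{eq:add}. Boundedness does hold if, e.g., $\Rm_{jlm}=\alpha\Rm_{jjm}$ for some $l\ne j$ and a fixed $\alpha>0$, as in \cite[Section~IV]{hoydis11}. Indeed, all terms of $\bar V$ are nonnegative (see Section~\ref{sec:mmse}) and one of them equals $\alpha^2\bar s^2$.
\end{remark}

\section{On the signal and interference powers}\label{sec:proof}
We now derive the results of Section~\ref{sec:asym} from Theorem~\ref{th:res}. Fix $j$ and $m$, and let $C$ denote constants which do not depend on $N$, $l$ or $k$. Write $\|\xi\|_p=(\EE|\xi|^p)^{1/p}$, and
\begin{align*}
\xi\simeq\zeta\quad\text{if}\quad\|\xi-\zeta\|_p\le C_pN^{-1/2}\ \text{ for every }p\ge2.
\end{align*}
By Minkowski's and Jensen's inequalities, this relation is transitive and is preserved by sums of boundedly many terms, by averages $\frac1N\sum_k$ and by conditional expectations. Let $\xi\simeq a$ and $\zeta\simeq b$ with $a,b$ deterministic and bounded. Then $\xi\zeta\simeq ab$ by H\"older's inequality, and $(1+\xi)^{-1}\simeq(1+a)^{-1}$ if $\xi,a\ge0$.

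Put $\xv_k=\hat\hv_{jjk}/\sqrt N$ and $\gv_{lk}=\hv_{jlk}/\sqrt N$. Since \eqref{eq:sinr} does not depend on the scaling of the filter, we may replace $\rv_{jm}$ by any nonzero multiple $\fv$ which is a function of $\hat\Hm_{jj}$. Then $\gamma_{jm}=s^2/V$, where $s=|\fv\htp\xv_m|$ and
\begin{align}\nonumber
V&=\EE\Big[\frac{\|\fv\|^2}{\rho N}+|(\gv_{jm}-\xv_m)\htp\fv|^2+\sum_{l\ne j}|\gv_{lm}\htp\fv|^2\\\label{eq:V}
&\qquad\quad+\sum_l\sum_{k\ne m}|\gv_{lk}\htp\fv|^2\ \Big|\ \hat\Hm_{jj}\Big].
\end{align}
Our aim is to show that
\begin{align}\label{eq:goal}
s\simeq\bar s,\qquad V\simeq\bar V.
\end{align}
As $\simeq$ is preserved by conditional expectations, it suffices to treat the terms inside the brackets of \eqref{eq:V}. No conditional distribution has to be computed.

\subsection{MMSE detector}\label{sec:mmse}
Stack $\wv_{j1k},\dots,\wv_{jLk},\nv_{jk}$ into a vector $\uv_k$. The $\uv_k$ are independent standard complex Gaussian vectors. By A1, each of $\xv_k$, $\gv_{lk}$ and $\gv_{jk}-\xv_k$ has the form $\Um\uv_k/\sqrt N$ with $\Um$ deterministic and $\|\Um\|^2\le r$. Let $\Gm_I$ be the resolvent \eqref{eq:GI} with $\Sm=\Zm_j/N$, where $I\subset\{1,\dots,K\}$ omits at most two indices. If $k\notin I$ and $\av,\bv$ are two vectors of the form just described, then $\Gm_I$ is independent of $\uv_k$. Inequality \eqref{eq:bil}, followed by Theorem~\ref{th:res} with $\Dm=N\,\EE[\bv\av\htp]$, gives
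\begin{align}\label{eq:rule1}
\av\htp\Gm_I\bv&\simeq\trace\big(\EE[\bv\av\htp]\,\Tm_j\big)\\
\label{eq:rule2}
\av\htp\Gm_I\Thetam\Gm_I\bv&\simeq\trace\big(\EE[\bv\av\htp]\,\Tm'\big)
\end{align}
where $\Tm'=\Tm'_{jm}$ for $\Thetam=\Phim_{jjm}$ and $\Tm'=\bar\Tm'_j$ for $\Thetam=\Id_N$. The expectations on the right are read off from \eqref{eq:cov}, and the traces are bounded by Lemma~\ref{lem:fp}.

Let $\Bm$ be the resolvent with UT $m$ omitted. By the Sherman--Morrison formula \eqref{eq:sm}, we can take $\fv=\Bm\xv_m$. Then \eqref{eq:rule1} and \eqref{eq:rule2} yield
\begin{align*}
s=\xv_m\htp\Bm\xv_m&\simeq\delta_{jm},&
\|\fv\|^2&\simeq\tfrac1N\trace\Phim_{jjm}\bar\Tm'_j\\
(\gv_{jm}-\xv_m)\htp\fv&\simeq0,&
\gv_{lm}\htp\fv&\simeq\vartheta_{jlm}.
\end{align*}
This settles $s$ and the first line of \eqref{eq:V}.

For the second line, fix $l$ and set $\Mm=\sum_{k\ne m}\gv_{lk}\gv_{lk}\htp$. By \eqref{eq:bil}, we have $\|\gv_{lk}\|^2\simeq\frac1N\trace\Rm_{jlk}$ and, stacking $\uv_k$ and $\uv_{k'}$, also $\gv_{lk}\htp\gv_{lk'}\simeq0$ for $k\ne k'$. Hence the squared Frobenius norm $\|\Mm\|_F^2=\sum_{k,k'\ne m}|\gv_{lk}\htp\gv_{lk'}|^2$ has $L^p$-norm at most $C_p(K+K^2/N)=O(N)$. Since $\|\Bm\|\le1/\lambda$ and $\Bm\Mm\Bm$ is independent of $\uv_m$, \eqref{eq:bil} gives
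\begin{align}\nonumber
\sum_{k\ne m}|\gv_{lk}\htp\fv|^2&=\xv_m\htp\Bm\Mm\Bm\xv_m\simeq\frac1N\trace\Phim_{jjm}\Bm\Mm\Bm\\\label{eq:mui}
&=\frac1N\sum_{k\ne m}\gv_{lk}\htp\Bm\Phim_{jjm}\Bm\gv_{lk}.
\end{align}
Consider one term of the last sum and abbreviate $\gv=\gv_{lk}$, $\xv=\xv_k$. Let $\Bm_k$ be the resolvent with UTs $m$ and $k$ omitted. By \eqref{eq:sm} and \eqref{eq:rule1}, $\Bm\gv=\Bm_k(\gv-c\,\xv)$, where
\begin{align*}
c=\frac{\xv\htp\Bm_k\gv}{1+\xv\htp\Bm_k\xv}\simeq c_0=\frac{\vartheta^*_{jlk}}{1+\delta_{jk}}.
\end{align*}
With $\Wm=\Bm_k\Phim_{jjm}\Bm_k$, three applications of \eqref{eq:rule2} give
\begin{align*}
&\gv\htp\Bm\Phim_{jjm}\Bm\gv=\gv\htp\Wm\gv-2\Re\big(c\,\gv\htp\Wm\xv\big)+|c|^2\xv\htp\Wm\xv\\
&\quad\simeq\frac1N\trace\Rm_{jlk}\Tm'_{jm}-2\Re\big(c_0\vartheta'_{jlkm}\big)+|c_0|^2\delta'_{jkm}.
\end{align*}
The last line is $\mu_{jlkm}$. It also equals $\EE[\zv\htp\Tm'_{jm}\zv]$ with $\zv=\gv-c_0\xv$, and is therefore nonnegative. The terms of $\bar V$ with $k=m$, which are absent from \eqref{eq:mui}, contribute $\frac1N\sum_l\mu_{jlmm}=O(1/N)$. This proves \eqref{eq:goal}.

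\subsection{Matched filter}
Here $\fv=\xv_m$, and \eqref{eq:bil} is all that is needed. It gives $s=\|\fv\|^2\simeq\frac1N\trace\Phim_{jjm}$, $(\gv_{jm}-\xv_m)\htp\fv\simeq0$ and $\gv_{lm}\htp\fv\simeq\frac1N\trace\Phim_{jlm}$. Relation \eqref{eq:mui} holds with $\Id_N$ in place of $\Bm$, and $\gv_{lk}\htp\Phim_{jjm}\gv_{lk}\simeq\frac1N\trace\Rm_{jlk}\Phim_{jjm}$. The terms with $k=m$ are again $O(1/N)$, so \eqref{eq:goal} follows.

\subsection{From the powers to the SINR}
For both detectors, $\bar s$ and $\bar V$ are bounded. Moreover, $\bar s$ is bounded away from zero for large $N$. This follows from A2, because $\|\Tm_j^{-1}\|\le C$ and
\begin{align*}
\frac1N\trace\Phim_{jjm}\ge\frac{\big(\frac1N\trace\Rm_{jjm}\big)^2}{1/\rho_\tau+Lr},\qquad
\delta_{jm}\ge\frac{\frac1N\trace\Phim_{jjm}}{\|\Tm_j^{-1}\|}.
\end{align*}
The noise term of $\bar V$ is then positive, as $\bar\Tm'_j\succeq\Tm_j^2$, so that $\bar\gamma_{jm}$ is well defined.

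Let $0<\eta<1/2$ and let $\Ec_N$ be the event $|s-\bar s|+|V-\bar V|\le N^{-1/2+\eta}$. By \eqref{eq:goal} and Markov's inequality, $\Pr(\Ec_N^c)\le C_pN^{-p\eta}$ for every $p\ge2$. By the Borel--Cantelli lemma, almost surely $\Ec_N$ occurs for all large $N$. On $\Ec_N$, the difference $\Delta=V/s^2-\bar V/\bar s^2$ is $O(N^{-1/2+\eta})$, which is \eqref{eq:inv}. If $\bar\gamma_{jm}=O(N^a)$ with $a<1/4$, choose $\eta<1/2-2a$. Then
\begin{align*}
\gamma_{jm}-\bar\gamma_{jm}=-\frac{\bar\gamma_{jm}^2\Delta}{1+\bar\gamma_{jm}\Delta}
\end{align*}
tends to zero uniformly on $\Ec_N$. This completes the proof of Theorems~\ref{th:mf} and \ref{th:mmse}.

Finally, \eqref{eq:sinr} implies $\gamma_{jm}\le\rho\|\hat\hv_{jjm}\|^2$, so that $\|\gamma_{jm}\|_2=O(N)$. By the Cauchy--Schwarz inequality, $\Ec_N^c$ contributes $O(N^{1-p\eta/2})$ to $\EE|\gamma_{jm}-\bar\gamma_{jm}|$. Taking $p$ large, we get $\EE|\gamma_{jm}-\bar\gamma_{jm}|\to0$. Corollary~\ref{cor:rate} follows since $\log_2(1+\cdot)$ is Lipschitz on $[0,\infty)$.

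\section{Conclusions}
We have derived the deterministic equivalents of \cite{hoydis11} from the moment bound for quadratic forms, the Sherman--Morrison formula and one induction over the users. The inverse SINR converges under the original assumptions alone, and the SINR itself converges when its equivalent is bounded or grows slowly. The brevity has a price: our constants grow quickly as $\lambda\to0$, and our bound $N^{-1/2}$ for normalized traces is weaker than the order $N^{-1}$ obtained in \cite{louart26}. Neither affects the theorems above.

\appendix
Let $K\le\kappa N$ and $\lambda>0$. Let $\Sm,\Thetam,\Phim_1,\dots,\Phim_K\in\CC^{N\times N}$ be deterministic, Hermitian and nonnegative definite, with $\|\Thetam\|\le r$ and $\|\Phim_k\|\le r$. Constants $C$ depend only on $\kappa$, $\lambda$, $r$ and on the parameters $p$, $\nu$ introduced below. Consider the equations
\begin{align}\nonumber
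\Tm&=\Big(\Sm+\lambda\Id_N+\frac1N\sum_{k=1}^K\frac{\Phim_k}{1+\delta_k}\Big)^{-1}\\\label{eq:fp1}
\delta_k&=\frac1N\trace\Phim_k\Tm,\qquad k=1,\dots,K
\end{align}
and
\begin{align}\nonumber
\Tm'&=\Tm\Big(\Thetam+\frac1N\sum_{k=1}^K\frac{\delta'_k\Phim_k}{(1+\delta_k)^2}\Big)\Tm\\\label{eq:fp2}
\delta'_k&=\frac1N\trace\Phim_k\Tm',\qquad k=1,\dots,K.
\end{align}
Eliminating $\Tm'$ turns \eqref{eq:fp2} into the linear system $\deltav'=\vv+\Jm\deltav'$, where
\begin{align*}
[\Jm]_{kl}=\frac{\trace\Phim_k\Tm\Phim_l\Tm}{N^2(1+\delta_l)^2},\qquad
[\vv]_k=\frac1N\trace\Phim_k\Tm\Thetam\Tm.
\end{align*}

\begin{remark}\label{rem:J}
In \cite[Theorem~4]{hoydis11}, the denominator of $[\Jm]_{kl}$ is printed with $\delta_k$ in place of $\delta_l$. This is a misprint: the index $l$ is forced by $\delta'_k=\frac1N\trace\Phim_k\Tm'$ and agrees with \cite[Theorem~2]{wagner12}.
\end{remark}
\vspace{5pt}

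\begin{lemma}\label{lem:fp}
Equation \eqref{eq:fp1} has a unique solution $\deltav\ge0$, and \eqref{eq:fp2} then has a unique solution. Moreover, $0\le\delta_k,\delta'_k\le C$, $\|\Tm\|,\|\Tm'\|\le C$ and $\Tm'\succeq\Tm\Thetam\Tm$.
\end{lemma}
\begin{IEEEproof}
Since $\|\Tm\|\le1/\lambda$, the right-hand side of \eqref{eq:fp1} maps $[0,\infty)^K$ continuously into $[0,r/\lambda]^K$. Brouwer's theorem gives a solution. Let $\tilde\deltav$, $\tilde\Tm$ be another one, and suppose that $t=\max_k(1+\tilde\delta_k)/(1+\delta_k)>1$. Then $\tilde\Tm\preceq t\Tm$. At a maximizing index, $t(1+\delta_k)=1+\tilde\delta_k\le1+t\delta_k$, a contradiction. Thus $\tilde\deltav\le\deltav$, and equality follows by symmetry.

The entries of $\Jm$ and $\vv$ are nonnegative, $[\vv]_k\le r^2/\lambda^2$, and
\begin{align*}
\sum_l[\Jm]_{kl}(1+\delta_l)=\frac1N\trace\Phim_k\Tm\big(\Tm^{-1}-\Sm-\lambda\Id_N\big)\Tm\le\delta_k.
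\end{align*}
With respect to the norm $\max_k|z_k|/(1+\delta_k)$, the matrix $\Jm$ therefore has norm at most $r/(r+\lambda)<1$. Hence $\deltav'=\sum_{n\ge0}\Jm^n\vv$ is the unique solution, and its entries lie in $[0,C]$. The claims on $\Tm'$ follow from \eqref{eq:fp2}.
\end{IEEEproof}
\vspace{5pt}

The following standard bound is the only result from random matrix theory which we quote.

\vspace{5pt}
\begin{lemma}[{\cite[Lemma~2.7]{bai98}}]\label{lem:trace}
Let $p\ge2$ and let $\uv\in\CC^n$ have i.i.d.\ entries of zero mean and unit variance with $\EE|u_1|^{2p}\le\nu$. For every deterministic $\Am\in\CC^{n\times n}$,
\begin{align*}
\big\|\uv\htp\Am\uv-\trace\Am\big\|_p\le C\|\Am\|_F
\end{align*}
where $C$ depends only on $p$ and $\nu$.
\end{lemma}
\vspace{5pt}

Let $\av=\Um\uv/\sqrt N$ and $\bv=\Vm\uv/\sqrt N$, where $\Um,\Vm\in\CC^{N\times n}$ are deterministic with spectral norms at most $C$. Let $\Am\in\CC^{N\times N}$ be independent of $\uv$. Conditioning on $\Am$ and applying the lemma to $\Um\htp\Am\Vm$, we obtain
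\begin{align}\label{eq:bil}
\big\|\av\htp\Am\bv-\trace\big(\EE[\bv\av\htp]\Am\big)\big\|_p\le\frac CN\big\|\,\|\Am\|_F\big\|_p.
\end{align}
The right-hand side is $O(N^{-1/2})$ if $\|\Am\|\le C$. We also use the Sherman--Morrison formula
\begin{align}\label{eq:sm}
\big(\Bm^{-1}+\xv\xv\htp\big)^{-1}=\Bm-\frac{\Bm\xv\xv\htp\Bm}{1+\xv\htp\Bm\xv}.
\end{align}

\vspace{5pt}
\begin{theorem}\label{th:res}
Let $\uv_1,\dots,\uv_K$ be independent vectors as in Lemma~\ref{lem:trace}, and let $\xv_k=\Um_k\uv_k/\sqrt N$ with deterministic $\Um_k$ such that $\Um_k\Um_k\htp=\Phim_k$. For a set $I\subset\{1,\dots,K\}$ which omits at most two indices, define
\begin{align}\label{eq:GI}
\Gm_I=\Big(\Sm+\lambda\Id_N+\sum_{k\in I}\xv_k\xv_k\htp\Big)^{-1}.
\end{align}
Then, for every deterministic $\Dm\in\CC^{N\times N}$,
\begin{align*}
\Big\|\frac1N\trace\Dm(\Gm_I-\Tm)\Big\|_p&\le\frac{C\|\Dm\|}{\sqrt N}\\
\Big\|\frac1N\trace\Dm(\Gm_I\Thetam\Gm_I-\Tm')\Big\|_p&\le\frac{C\|\Dm\|}{\sqrt N}.
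\end{align*}
\end{theorem}
\vspace{5pt}

For $p=4$, the fourth moments of both errors are $O(N^{-2})$, so the errors vanish almost surely. This gives Theorems~3 and 4 of \cite{hoydis11}.

\begin{IEEEproof}
\emph{Dual numbers.} We compute in the commutative ring of numbers $a_0+\eps a_1$, where $a_0,a_1\in\CC$ and $\eps^2=0$. Set $|a_0+\eps a_1|=|a_0|+|a_1|$ and, for matrices, $\|\Am_0+\eps\Am_1\|=\|\Am_0\|+\|\Am_1\|$. These norms are submultiplicative, and $|\frac1N\trace\Am|\le\|\Am\|$. If $\Am_0$ is invertible, then
\begin{align}\label{eq:dual}
(\Am_0+\eps\Am_1)^{-1}=\Am_0^{-1}-\eps\Am_0^{-1}\Am_1\Am_0^{-1}.
\end{align}
The algebraic identity \eqref{eq:sm} remains valid, and \eqref{eq:bil} applies to each of the two components. Define
\begin{align*}
d_k=\delta_k-\eps\delta'_k,\quad
\Pc_k=\frac{\Phim_k}{N(1+d_k)},\quad
\Sc=\Sm+\lambda\Id_N+\eps\Thetam.
\end{align*}
By Lemma~\ref{lem:fp}, $|(1+d_k)^{-1}|\le C$ and $\|\Pc_k\|\le C/N$. By \eqref{eq:dual}, equations \eqref{eq:fp1} and \eqref{eq:fp2} merge into
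\begin{align}\label{eq:merged}
\Tc:=\Big(\Sc+\sum_{k=1}^K\Pc_k\Big)^{-1}=\Tm-\eps\Tm',\quad d_k=\frac1N\trace\Phim_k\Tc.
\end{align}

\emph{The interpolation.} Relabel so that $I=\{1,\dots,n\}$, and let
\begin{align*}
\Fc_k&=\Big(\Sc+\sum_{i\le k}\xv_i\xv_i\htp+\sum_{k<i\le n}\Pc_i\Big)^{-1},&&0\le k\le n\\
\Bc_k&=\Big(\Sc+\sum_{i<k}\xv_i\xv_i\htp+\sum_{k<i\le n}\Pc_i\Big)^{-1},&&1\le k\le n.
\end{align*}
Then $\Fc_n=\Gm_I-\eps\Gm_I\Thetam\Gm_I$. Both claims thus amount to $e_n\le CN^{-1/2}$, where
\begin{align*}
e_k=\sup_{\|\Dm\|\le1}\Big\|\frac1N\trace\Dm(\Fc_k-\Tc)\Big\|_p
\end{align*}
and the supremum is over deterministic complex matrices.

Each of $\Tc$, $\Fc_k$, $\Bc_k$ has the form \eqref{eq:dual} with $\Am_0\succeq\lambda\Id_N$ and $\|\Am_1\|\le C$, and so has norm at most $C$. Since $\Tc^{-1}-\Fc_0^{-1}$ is a sum of at most two matrices $\Pc_i$, we have $e_0\le C/N$. Likewise, $\Fc_{k-1}=\Bc_k-\Bc_k\Pc_k\Fc_{k-1}$, so that in norm
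\begin{align}\label{eq:det}
\Fc_{k-1}=\Bc_k+O(N^{-1})=\Bc_k-\Bc_k\Pc_k\Bc_k+O(N^{-2}).
\end{align}
Write $q_k=\xv_k\htp\Bc_k\xv_k=a_0+\eps a_1$. By \eqref{eq:dual}, $a_0=\xv_k\htp\Am_0^{-1}\xv_k\ge0$ and $|a_1|\le\|\Am_1\|\,\xv_k\htp\Am_0^{-2}\xv_k\le Ca_0$. Hence, for every realization,
\begin{align}\label{eq:q}
\big|(1+q_k)^{-1}\big|=\frac1{1+a_0}+\frac{|a_1|}{(1+a_0)^2}\le C.
\end{align}

\emph{One exchange.} Let $\|\Dm\|\le1$, and put $b_k=\xv_k\htp\Bc_k\Dm\Bc_k\xv_k$ and $\beta_k=\frac1N\trace\Phim_k\Bc_k\Dm\Bc_k$, so that $|\beta_k|\le C$. Using \eqref{eq:sm} for $\Fc_k$ and \eqref{eq:det} for $\Fc_{k-1}$, we find
\begin{align*}
\trace\Dm(\Fc_k-\Fc_{k-1})&=\frac{\beta_k}{1+d_k}-\frac{b_k}{1+q_k}+O(N^{-1})\\
&=\frac{\beta_k-b_k}{1+q_k}+\frac{\beta_k(q_k-d_k)}{(1+q_k)(1+d_k)}+O(N^{-1}).
\end{align*}
As $\Bc_k$ is independent of $\uv_k$, \eqref{eq:bil} gives $\|\beta_k-b_k\|_p\le CN^{-1/2}$. By \eqref{eq:merged},
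\begin{align*}
q_k-d_k&=\Big(q_k-\frac1N\trace\Phim_k\Bc_k\Big)+\frac1N\trace\Phim_k(\Bc_k-\Fc_{k-1})\\
&\quad+\frac1N\trace\Phim_k(\Fc_{k-1}-\Tc).
\end{align*}
The three terms have $L^p$-norms at most $CN^{-1/2}$, $C/N$ and $re_{k-1}$, by \eqref{eq:bil}, \eqref{eq:det} and the definition of $e_{k-1}$, respectively. Together with \eqref{eq:q}, this shows that
\begin{align*}
\big\|\trace\Dm(\Fc_k-\Fc_{k-1})\big\|_p\le C\big(e_{k-1}+N^{-1/2}\big).
\end{align*}

\emph{Summation.} Dividing by $N$ and using the triangle inequality, we arrive at
\begin{align*}
e_k+N^{-1/2}\le\Big(1+\frac CN\Big)\big(e_{k-1}+N^{-1/2}\big).
\end{align*}
Since $n\le\kappa N$ and $e_0\le C/N$, we conclude that $e_n\le\exp(C\kappa)\,(e_0+N^{-1/2})=O(N^{-1/2})$.
\end{IEEEproof}

\end{document}
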